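\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Fp{{\mathbb F_p}}
\def\Aut{\mathrm{Aut}}
\def\Br{\mathrm{Br}}
\def\br{\mathrm{br}}
\def\Der{\mathrm{Der}}
\def\End{\mathrm{End}}
\def\H{\mathrm H}
\def\HH{\mathrm{HH}}
\def\Hom{\mathrm{Hom}}
\def\Irr{\mathrm{Irr}}
\def\Tr{\mathrm{Tr}}
\def\gl{\mathfrak{gl}}
\def\CL{{\mathcal L}}
\def\CQ{{\mathcal Q}}
\def\bk{{\mathbf k}}
\def\tenk{\otimes_k}

\title{The Lie algebra $\HH^1(B)$ for blocks with an abelian defect group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be any block of a finite group algebra with an abelian defect group $P$
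and inertial quotient $E$. We show that $\HH^1(B)$ is an extension of
$\HH^1(kP)^E$ by a nilpotent ideal. This yields, for all primes, necessary and
sufficient conditions for $\HH^1(B)$ to be solvable or simple. No equivalence
between $B$ and its Brauer correspondent is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The derivations on a block algebra $B$, taken modulo inner derivations, form a
restricted Lie algebra $\HH^1(B)$. If $B$ has an abelian defect group, then
Brou\'e's conjecture \cite{Broue} predicts that this Lie algebra is unchanged when
$B$ is replaced by its Brauer correspondent. Its structure should therefore be
governed by the action of the inertial quotient on the defect group. In this paper
we determine $\HH^1(B)$ up to a nilpotent ideal without using that conjecture.

Throughout, $k$ is an algebraically closed field of prime characteristic $p$. If a
block has an abelian defect group $P$, then its inertial quotient $E$ is a
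$p'$-subgroup of $\Aut(P)$. We have $P=C_P(E)\times [P,E]$, and the Frattini
quotient $P/\Phi(P)$ is a semisimple $\Fp E$-module.

\begin{Theorem} \label{solvable-thm}
Let $G$ be a finite group and $B$ a block of $kG$ with an abelian defect group $P$
and inertial quotient $E$.
\begin{itemize}
\item[{\rm (i)}] For $p$ odd, the Lie algebra $\HH^1(B)$ is solvable if and only if
$[P,E]=P$ and the $\Fp E$-module $P/\Phi(P)$ is multiplicity free.
\item[{\rm (ii)}] For $p=2$, the Lie algebra $\HH^1(B)$ is solvable if and only if
$C_P(E)$ is cyclic and no simple $\F_2E$-module occurs more than twice in
$P/\Phi(P)$.
\end{itemize}
\end{Theorem}

By extension of scalars the same holds over any sufficiently large field of
characteristic $p$. Linckelmann and Wang showed in \cite[Theorem 1.1]{LW1} that if
$E$ is non-trivial and acts freely on $P\setminus\{1\}$, then multiplicity freeness
is sufficient for solvability, and necessary when $p$ is odd. In
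\cite[Theorems 1.6, 1.7]{LW2} they proved (i) for $P$ normal in $G$, and deduced
solvability for blocks of symmetric groups with abelian defect groups. These results
depend on a known equivalence between $B$ and a block with a normal defect group.
Calculations for blocks of simple groups can be found in \cite{ARW}. For an
arbitrary block with a non-trivial abelian defect group, even the non-vanishing of
$\HH^1(B)$ is recent; it is due to Antrobus \cite[Theorem 1.3]{An}, building on
\cite{ABR}.

Theorem \ref{solvable-thm} follows from a structural result. We call an element
$\alpha$ of a restricted Lie algebra {\em $p$-nilpotent} if $\alpha^{[p]^n}=0$ for
some $n$.

\begin{Theorem} \label{structure-thm}
Let $G$ be a finite group and $B$ a block of $kG$ with an abelian defect group $P$
and inertial quotient $E$. There is a surjective homomorphism of restricted Lie
algebras
$$\rho : \HH^1(B) \longrightarrow \HH^1(kP)^E$$
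whose kernel consists of $p$-nilpotent elements. In particular, the kernel is a
nilpotent ideal.
\end{Theorem}

Thus $\HH^1(B)$ is solvable if and only if $\HH^1(kP)^E$ is. For normal defect
groups, abelian or not, this equivalence is \cite[Theorem 1.4]{LW2}. Example
\ref{nonabelian-example} shows that it fails for blocks in general. A homomorphism
from $\HH^1(B)$ to the derivations on the invariant ring $(kZ(P))^E$ is given in
\cite[Section 3]{LW2}; the map $\rho$ produces derivations on $kP$ itself.

The next result answers a question of Linckelmann and Rubio y Degrassi \cite{LR} for
abelian defect groups. The answer was known for blocks with one simple module
\cite[Theorem 1.1]{LR}, and for blocks which are stably equivalent of Morita type to
their Brauer correspondents \cite[Theorem 1.1, Corollary 1.2]{LW2}.

\begin{Corollary} \label{simple-cor}
Let $B$ be a block with an abelian defect group $P$. The Lie algebra $\HH^1(B)$ is
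simple if and only if $B$ is nilpotent and $P$ is elementary abelian of order at
least $3$.
\end{Corollary}

These three statements are proved in Section \ref{proof-section}. The main step is
Theorem \ref{local-thm}, which describes all of $\HH^1(B)$ in terms of the centres of
the blocks of centralisers associated with $B$. That description also controls the
dimension of the kernel of $\rho$, and leads in Section \ref{weight-section} to the
following result.

\begin{Theorem} \label{weight-thm}
For a fixed prime $p$ the following are equivalent.
\begin{itemize}
\item[{\rm (i)}] Alperin's weight conjecture holds for all $p$-blocks with abelian
defect groups.
\item[{\rm (ii)}] For every $p$-block $B$ with an abelian defect group and Brauer
correspondent $B'$ we have $\dim_k\HH^1(B)=\dim_k\HH^1(B')$.
\end{itemize}
\end{Theorem}

A proof of the blockwise weight conjecture has been announced in the preprint
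\cite{OAI}. Granting it, (ii) holds unconditionally. We have not checked that
preprint, and none of our proofs uses it. We do not prove the full prediction of
Brou\'e's conjecture, namely that $\HH^1(B)$ and $\HH^1(B')$ are isomorphic Lie
algebras. Theorem \ref{structure-thm} gives such an isomorphism only modulo nilpotent
ideals.

\section{Background material} \label{background-section}

We refer to \cite{LiBook} for block theory and to \cite[Chapter III]{Brown} for
transfer in group cohomology. A finite group $G$ acts on $kG$ by
${}^gx=gxg^{-1}$. In subscripts and superscripts we write $u$ for the cyclic group
$\langle u\rangle$. Let $s:kG\to k$ be the symmetrising form given by the coefficient
of $1$. For a $p$-subgroup $Q$, the Brauer homomorphism $\Br_Q:(kG)^Q\to kC_G(Q)$
preserves this coefficient, so
\begin{equation} \label{s-eq}
s(xy)=s(\Br_Q(x)\Br_Q(y)) \qquad (x,y\in (kG)^Q).
\end{equation}

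Until the end of Section \ref{weight-section}, $B=kGb$ is a block with a maximal
Brauer pair $(P,e_P)$, where $P$ is abelian. We set $N=N_G(P,e_P)$ and $E=N/C_G(P)$.
For $Q\leq P$ let $(Q,e_Q)$ be the unique Brauer pair contained in $(P,e_P)$, and set
$$B_Q=kC_G(Q)e_Q,\qquad Z_Q=Z(B_Q),\qquad \hat Q=C_P(C_E(Q)).$$
In particular $B_1=B$. The group $\hat Q$ contains $Q$ and is a direct factor of $P$,
with complement $[P,C_E(Q)]$. We use the following standard facts; see \cite{AB} and
\cite{LiBook}.

\begin{itemize}
\item[(B1)] For $Q\leq R\leq P$, the block $e_Q$ is the only block $e$ of $kC_G(Q)$
with $\Br_R(e)e_R=e_R$. Every $B$-Brauer pair is conjugate to some $(Q,e_Q)$.
\item[(B2)] The block $B_Q$ has maximal Brauer pair $(P,e_P)$, with subpairs
$(R,e_{QR})$, and inertial quotient $C_E(Q)$. We have $Z_P=kPe_P\cong kP$.
\item[(B3)] If ${}^g(Q,e_Q)\leq (P,e_P)$, then $g\in NC_G(Q)$. In particular,
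$N_G(Q,e_Q)/C_G(Q)\cong N_E(Q)/C_E(Q)$ is a $p'$-group.
\end{itemize}

By (B2), whatever we prove for $B$ applies to the blocks $B_Q$. Conjugation by $N$
induces an action of $E$ on $\bigoplus_{Q\leq P} Z_Q$. For $Q\leq R\leq P$ we have
algebra homomorphisms
$$\beta_{Q,R}:Z_Q\to Z_R,\qquad z\mapsto \Br_R(z)e_R,$$
which are transitive and compatible with this action. We abbreviate $\beta_{1,R}$ to
$\beta_R$. Finally, we set
\begin{align*}
M_Q&=\{z\in Z_Q \mid \beta_{Q,R}(z)=0 \text{ whenever } Q<R\leq P\},\\
I_Q&=\{y\in B^Q \mid \Br_S(y)\in B_S \text{ for all } S\leq Q\}.
\end{align*}
Then $I_Q$ is an ideal in $B^Q$. We have $I_R\subseteq I_Q$ for $Q\leq R$, and
${}^nI_Q=I_{{}^nQ}$ for $n\in N$. The idempotents in the next Lemma are of the kind
used by Fan and Puig \cite{FP} to compare a block with its Brauer correspondent.

\begin{Lemma} \label{I-lemma}
Let $Q\leq P$.
\begin{itemize}
\item[{\rm (i)}] There is an idempotent $f_Q\in I_Q$, centralised by $C_G(Q)$, such
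that $f_Qe_Q=f_Q$ and $\Br_Q(f_Q)=e_Q$. In particular, $\Br_Q(I_Q)=B_Q$.
\item[{\rm (ii)}] If $Q$ is cyclic, then
$I_Q\cap\ker(\Br_Q)\subseteq \sum_{S<Q}\Tr_S^Q(I_S)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Set $H=C_G(Q)$. Since $\Br_Q(be_Q)=e_Q$, a primitive decomposition of $be_Q$ in
$(kG)^H$ contains an idempotent $f$ with $\Br_Q(f)=e_Q$. Let $S\leq Q$. The map
$\Br_S:(kG)^H\to (kC_G(S))^H$ is surjective, so $\Br_S(f)$ is primitive in
$(kC_G(S))^H$. Hence $\Br_S(f)e=\Br_S(f)$ for some block $e$ of $kC_G(S)$. Applying
$\Br_Q$ gives $e_Q\Br_Q(e)=e_Q$, so $e=e_S$. Thus $f\in I_Q$. Since $xf\in I_Q$ and
$\Br_Q(xf)=x$ for $x\in B_Q$, this proves (i).

For (ii), let $y$ be a non-zero element of the left side, and let $S<Q$ be the largest
subgroup with $\Br_S(y)\neq 0$. Each $g$ in the support of $y$ satisfies
$C_Q(g)\leq S$, so $y=\Tr_S^Q(y')$ for some $y'\in B^S$. Since $Q$ centralises $f_S$,
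we have $f_Sy=\Tr_S^Q(f_Sy')\in\Tr_S^Q(I_S)$. The element $y-f_Sy$ lies in $I_Q$ and
is annihilated by $\Br_S$. The statement follows by induction on $|S|$.
\end{proof}

For $Q,R\leq P$ we set
$$X(R,Q)=\{gQ\in G/Q \mid (R,e_R)\leq {}^g(Q,e_Q)\}.$$
By (B3), for $gQ\in X(R,Q)$ there is $n\in N$ such that $g^{-1}ug=n^{-1}un$ for all
$u\in R$. Thus $X(R,Q)$ is empty unless $R$ is $E$-conjugate to a subgroup of $Q$.
Moreover, $X(Q,Q)=N_G(Q,e_Q)/Q$.

\begin{Lemma} \label{X-lemma}
Let $Q,R\leq P$ and $a\in I_Q$.
\begin{itemize}
\item[{\rm (i)}] Suppose that $R\leq {}^gQ$. Then $\Br_R({}^ga)$ lies in $B_R$ if
$gQ\in X(R,Q)$, and is annihilated by $e_R$ otherwise.
\item[{\rm (ii)}] We have $\beta_R(\Tr_Q^G(a))=\sum_{gQ\in X(R,Q)}\Br_R({}^ga)$.
\item[{\rm (iii)}] We have $M_Q=\Tr_Q^{C_G(Q)}(B_Q)$.
\item[{\rm (iv)}] There is $a_0\in I_P$ such that $\Tr_P^G(a_0)=b$.
\end{itemize}
\end{Lemma}

\begin{proof}
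With $S=g^{-1}Rg$, the element $\Br_R({}^ga)={}^g\Br_S(a)$ lies in the block
${}^ge_S$. This gives (i), and (ii) follows from Mackey's formula. By (B1) applied to
$B_Q$, an element $z\in Z_Q$ lies in $M_Q$ if and only if $\Br_S(z)=0$ for all
$p$-subgroups $S$ of $C_G(Q)$ properly containing $Q$. This means that $z$ is a linear
combination of class sums of $C_G(Q)$ with defect group $Q$, whence (iii). By (ii) and
(iii), the map $\beta_P$ sends the ideal $\Tr_P^G(I_P)$ of $Z(B)$ onto
$\Tr_{C_G(P)}^N(Z_P)$, which contains $e_P$. Since $Z(B)$ is local, (iv) follows.
\end{proof}

We identify $\HH^1(B)$ with $\H^1(G;B)$. A derivation $d$ on $B$ corresponds to the
$1$-cocycle $c(g)=d(gb)g^{-1}$, and the inner derivation $[x,-]$ corresponds to
$g\mapsto x-{}^gx$. The Leibniz rule gives
\begin{equation} \label{conj-eq}
d({}^gy)={}^gd(y)+[c(g),{}^gy]\qquad (g\in G,\ y\in B).
\end{equation}
The $p$-power map of $\HH^1(B)$ is induced by $d\mapsto d^p$. The space $\HH^1(B)$ is
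a $Z(B)$-module, and it acts on $Z(B)$ by derivations.

Let $f\in B$ be an idempotent. Every class has a representative $d$ with $d(f)=0$,
obtained by subtracting $[[d(f),f],-]$ from any given representative $d$. Such a
derivation preserves $fBf$. If in addition $g$ centralises $f$, then
$c(g)f=d(gf)g^{-1}\in fBf$.

\section{Derivations, trace forms and transfer} \label{trace-section}

Let $\alpha\in\HH^1(B)$ be represented by a derivation $d$ with cocycle $c$. For
$u\in P$ and $y\in B^u$ we set
$$t_\alpha(u,y)=s(c(u)y).$$
This depends only on $\alpha$, because $s((x-{}^ux)y)=0$ for all $x\in B$.

\begin{Lemma} \label{t-lemma}
Let $\alpha\in\HH^1(B)$, $u\in P$ and $y,y'\in B^u$.
\begin{itemize}
\item[{\rm (i)}] We have $t_\alpha({}^nu,{}^ny)=t_\alpha(u,y)$ for all $n\in N$.
\item[{\rm (ii)}] We have $t_\alpha(u,yy')=t_\alpha(u,y'y)$.
\item[{\rm (iii)}] If $S$ has index $m$ in $\langle u\rangle$ and $x\in B^S$, then
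$t_\alpha(u,\Tr_S^{\langle u\rangle}(x))=t_\alpha(u^m,x)$.
\item[{\rm (iv)}] If $Q\leq P$ and $x\in B^Q$, then $t_\alpha(-,x):Q\to k$ is a group
homomorphism.
\end{itemize}
\end{Lemma}

\begin{proof}
With $v={}^nu$ we have $c(v)={}^nc(u)+c(n)-{}^vc(n)$, which gives (i). By
\eqref{conj-eq} we have $[c(u),y]=d(y)-{}^ud(y)$. Hence $s([c(u),y]y')=0$, which is
(ii). Statement (iii) follows from $c(u^m)=\sum_{j=0}^{m-1}{}^{u^j}c(u)$, and (iv)
from the cocycle identity.
\end{proof}

\begin{Lemma} \label{detection-lemma}
\leavevmode
\begin{itemize}
\item[{\rm (i)}] A $1$-cocycle $c:P\to kG$ is a coboundary if $s(c(u)y)=0$ for all
$u\in P$ and $y\in kC_G(u)$.
\item[{\rm (ii)}] If $\alpha\in \HH^1(B)$ satisfies $t_\alpha(u,y)=0$ for all
$u\in P$ and $y\in I_u$, then $\alpha=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Shapiro's Lemma identifies $\H^1(P;kG)$ with $\bigoplus_x\Hom(C_P(x),k)$, where $x$
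runs over representatives of the $P$-orbits on $G$. The component of $c$ at $x$ is
$u\mapsto s(c(u)x^{-1})$. This proves (i).

For (ii), let $c$ represent $\alpha$, and let $a_0$ be as in Lemma \ref{X-lemma} (iv).
We have $a_0kC_G(u)\subseteq I_u$, so by (i) the cocycle $u\mapsto c(u)a_0$ on $P$ is
a coboundary. The transfer of its class to $G$ is $\Tr_P^G(a_0)\alpha=\alpha$.
\end{proof}

\begin{Lemma} \label{transfer-lemma}
Let $Q,R\leq P$, $a\in I_Q$ and $\varphi\in\Hom(P,k)$. Let $\alpha\in\H^1(G;B)$ be the
transfer from $Q$ to $G$ of the class of the cocycle $w\mapsto\varphi(w)a$. For
$u\in R$ and $y\in I_R$ we have
$$t_\alpha(u,y)=\sum_{gQ\in X(R,Q)}\varphi(g^{-1}ug)\,s({}^ga\cdot y).$$
\end{Lemma}

\begin{proof}
Set $U=\langle u\rangle$. For $g\in G$ set $U_g=U\cap{}^gQ$ and $m_g=|U:U_g|$. The map
$x\mapsto s(xy)$ is a $kU$-homomorphism $B\to k$, so it commutes with transfers to
$U$. The group theoretic transfer $U\to U_g$ sends $u$ to $u^{m_g}$. Mackey's formula
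therefore gives
$$t_\alpha(u,y)=\sum_{g\in [U\backslash G/Q]}\varphi(g^{-1}u^{m_g}g)\,s({}^ga\cdot y).$$
We have $\Br_{U_g}(y)\in B_{U_g}$. By \eqref{s-eq} and Lemma \ref{X-lemma} (i), the
second factor is zero unless $gQ\in X(U_g,Q)$. In that case
$g^{-1}u^{m_g}g=(n^{-1}un)^{m_g}$ for some $n\in N$. Since $\varphi$ is defined on all
of $P$, the first factor is then zero unless $m_g=1$. This proves the formula with
$X(U,Q)$ in place of $X(R,Q)$.

The group $R$ acts on $X(U,Q)$, and the summands are constant on its orbits. So only
the cosets with $R\leq{}^gQ$ contribute. By \eqref{s-eq} and Lemma \ref{X-lemma} (i)
again, only those in $X(R,Q)$ do.
\end{proof}

The classes in the next Lemma are an instance of the passage from block cohomology to
Hochschild cohomology in \cite{LiTransfer}.

\begin{Lemma} \label{partial-lemma}
For $\varphi\in\Hom(P,k)^E$ there is $\partial_\varphi\in\HH^1(B)$ such that
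$$t_{\partial_\varphi}(u,y)=\varphi(u)s(y)\qquad (u\in P,\ y\in I_u).$$
If $\varphi\neq 0$, then $\partial_\varphi(z)$ is invertible for some $z\in Z(B)$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{transfer-lemma} with $Q=P$, $a=a_0$ and $R=\langle u\rangle$. All
factors $\varphi(g^{-1}ug)$ are equal to $\varphi(u)$. By \eqref{s-eq} and Lemma
\ref{X-lemma} (ii), the factors $s({}^ga_0\cdot y)$ add up to
$s(\beta_u(b)\Br_u(y))=s(y)$. This proves the first statement.

Suppose that $\varphi\neq 0$. Since $\varphi$ vanishes on $[P,E]$, there is
$v\in C_P(E)$ with $\varphi(v)\neq 0$. Set $z=\Tr_P^G(va_0)$. Lemma \ref{X-lemma} (ii)
gives $\beta_P(z)=ve_P$.

Set $f=f_P$, and represent $\partial_\varphi$ by a derivation $d$ with $d(f)=0$ and
cocycle $c$. The cocycle $u\mapsto c(u)f-\varphi(u)f$ on $P$ is a coboundary by Lemma
\ref{detection-lemma} (i), and it takes values in the direct summand $fBf$ of $kG$.
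After changing $d$ by $[x,-]$ for some $x\in fBf$, we thus have $d(uf)=\varphi(u)uf$
for all $u\in P$. By \eqref{conj-eq}, the restriction of $d$ to $fBf$ commutes with
the action of $P$. Hence $d$ induces a derivation $\bar d$ on the Brauer quotient
$(fBf)(P)=B_P$, and
$$\beta_P(d(z))=\Br_P(d(zf))=\bar d(ve_P)=\varphi(v)ve_P.$$
This element is invertible. As $Z(B)$ is local, so is $d(z)$.
\end{proof}

The following result goes back to Watanabe \cite{Wa}; see also \cite{KK}. We include a
short proof by means of derivations.

\begin{Proposition} \label{Watanabe-prop}
For $Q\leq P$ the map $\beta_{Q,\hat Q}$ is injective. In particular, $M_Q=0$ unless
$Q=\hat Q$.
\end{Proposition}

\begin{proof}
We argue by induction on $|G|$. By (B2) we may assume that $Q=1$, so that $\hat Q$ is
the group $C=C_P(E)$. Set $T=P\cap Z(G)$; this is a subgroup of $C$. If $T=C$, then
$\beta_C$ is the identity. Otherwise there is a non-zero $\varphi\in\Hom(P,k)$ which
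vanishes on $T[P,E]$, and hence is $E$-stable.

Let $z\in\ker(\beta_C)$ and $u\in P\setminus T$. The group $C'=C_P(C_E(u))$ contains
$C$, so $\beta_{u,C'}(\beta_u(z))=\beta_{C'}(z)=0$. By induction applied to the proper
subgroup $C_G(u)$, we get $\beta_u(z)=0$. It follows that
$$t_{z\partial_\varphi}(u,y)=\varphi(u)s(zy)=\varphi(u)s(\beta_u(z)\Br_u(y))=0$$
for all $u\in P$ and $y\in I_u$. By Lemma \ref{detection-lemma} we have
$z\partial_\varphi=0$. Thus $z$ annihilates $\partial_\varphi(Z(B))$, which contains
an invertible element. Hence $z=0$.
\end{proof}

\section{A local description of $\HH^1(B)$} \label{local-section}

The form $t_\alpha(u,-)$ need not factor through $\Br_u$ on all of $B^u$. The
obstruction is that transfer from a proper subgroup of $\langle u\rangle$ is non-zero
in degree $1$ when that subgroup is non-trivial. The next result shows that the
obstruction disappears on $I_u$. Group homomorphisms to $Z_Q$ or $M_Q$ always refer to
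the additive structure.

\begin{Proposition} \label{tau-prop}
For $\alpha\in\HH^1(B)$ and $Q\leq P$ there is a unique group homomorphism
$\tau^\alpha_Q:Q\to Z_Q$ such that
$$t_\alpha(u,y)=s(\tau^\alpha_Q(u)\Br_Q(y))\qquad (u\in Q,\ y\in I_Q).$$
\end{Proposition}

\begin{proof}
Uniqueness holds because $\Br_Q(I_Q)=B_Q$ and $s$ is non-degenerate on $B_Q$. We prove
the following two statements together, by induction on the order of $u\in P$.
\begin{itemize}
\item[(a)] There is $\delta(u)\in Z_u$ with $t_\alpha(u,y)=s(\delta(u)\Br_u(y))$ for
all $y\in I_u$.
\item[(b)] If $u\in\Phi(P)$, then $\delta(u)=0$.
\end{itemize}
Both hold for $u=1$. Let $u\neq 1$. A proper subgroup $S$ of $\langle u\rangle$ of
index $m$ is generated by $u^m\in\Phi(P)$. By induction and Lemma \ref{t-lemma} (iii),
the form $t_\alpha(u,-)$ vanishes on $\Tr_S^{\langle u\rangle}(I_S)$. By Lemma
\ref{I-lemma}, its restriction to $I_u$ therefore induces a linear form on $B_u$. That
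form vanishes on commutators by Lemma \ref{t-lemma} (ii), so it is equal to
$s(\delta(u)\,\cdot)$ for some $\delta(u)\in Z_u$. This proves (a). By \eqref{s-eq},
for every subgroup $Q$ of $P$ containing $u$ we obtain
\begin{equation} \label{delta-eq}
t_\alpha(u,y)=s\bigl(\beta_{u,Q}(\delta(u))\Br_Q(y)\bigr)\qquad (y\in I_Q).
\end{equation}

Suppose that $u\in\Phi(P)$, and take $Q=C_P(C_E(u))$. This is a direct factor of $P$,
so $u\in Q\cap\Phi(P)=\Phi(Q)$. By Lemma \ref{t-lemma} (iv), the left side of
\eqref{delta-eq} is zero. Hence $\beta_{u,Q}(\delta(u))=0$, and Proposition
\ref{Watanabe-prop} gives $\delta(u)=0$. This proves (b).

For arbitrary $Q$ and $u\in Q$ we now set $\tau_Q^\alpha(u)=\beta_{u,Q}(\delta(u))$.
This satisfies the required equation by \eqref{delta-eq}, and is additive in $u$ by
Lemma \ref{t-lemma} (iv).
\end{proof}

Denote by $\CL(B)$ the space of all families $(\tau_Q)_{Q\leq P}$ of group
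homomorphisms $\tau_Q:Q\to Z_Q$ satisfying
$$\tau_R(u)=\beta_{Q,R}(\tau_Q(u)),\qquad \tau_{{}^eQ}({}^eu)={}^e\tau_Q(u)
\qquad (u\in Q\leq R\leq P,\ e\in E).$$
Let $\CQ$ be a set of representatives of the $E$-orbits of subgroups of $P$.

\begin{Theorem} \label{local-thm}
The map $\alpha\mapsto(\tau_Q^\alpha)_{Q\leq P}$ is a linear isomorphism
$\HH^1(B)\cong\CL(B)$. The map $\alpha\mapsto\tau_P^\alpha$ sends $\HH^1(B)$ onto
$\Hom(P,Z_P)^E$, and
$$\dim_k\HH^1(B)=\sum_{Q\in\CQ}\dim_k\Hom(Q,M_Q)^{N_E(Q)}.$$
\end{Theorem}

\begin{proof}
The family $(\tau_Q^\alpha)$ lies in $\CL(B)$ by its construction and Lemma
\ref{t-lemma} (i). It determines $\alpha$ by Lemma \ref{detection-lemma} (ii). Let
$\CL_m$ consist of the families with $\tau_R=0$ whenever $|R|>p^m$. Taking components
gives a map
$$\CL_m\longrightarrow\bigoplus_{Q\in\CQ,\ |Q|=p^m}\Hom(Q,M_Q)^{N_E(Q)}$$
with kernel $\CL_{m-1}$. Since $M_P=Z_P$, all three statements will follow if we show
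that this map is already surjective on the families in $\CL_m$ which come from
$\HH^1(B)$.

Fix $Q\in\CQ$ of order $p^m$ with $M_Q\neq 0$. By Proposition \ref{Watanabe-prop}, $Q$
is a direct factor of $P$, so every homomorphism $Q\to k$ extends to $P$. By Lemmas
\ref{I-lemma} (i) and \ref{X-lemma} (iii), the space $\Hom(Q,M_Q)$ is therefore
spanned by the maps
$$\psi:u\mapsto\varphi(u)\Tr_Q^{C_G(Q)}(\Br_Q(a)),\qquad \varphi\in\Hom(P,k),\ a\in I_Q.$$
For such $\varphi$ and $a$, let $\alpha$ be as in Lemma \ref{transfer-lemma}. Then
$$\tau_R^\alpha(u)=\sum_{gQ\in X(R,Q)}\varphi(g^{-1}ug)\Br_R({}^ga).$$
Thus $\tau_R^\alpha=0$ unless $R$ is $E$-conjugate to a subgroup of $Q$, and
$\tau_Q^\alpha=\Tr_{C_E(Q)}^{N_E(Q)}(\psi)$. Since $E$ is a $p'$-group, these elements
span $\Hom(Q,M_Q)^{N_E(Q)}$.
\end{proof}

\section{Brauer homomorphisms for derivations} \label{Brauer-section}

A derivation on $B$ need not preserve $B^u$, so it does not obviously induce a
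derivation on $B_u$. We use Proposition \ref{tau-prop} to choose representatives for
which this difficulty can be controlled.

\begin{Proposition} \label{br-prop}
For $u\in P$ there is a homomorphism of restricted Lie algebras
$\br_u:\HH^1(B)\to\HH^1(B_u)$ such that the following hold for all
$\alpha\in\HH^1(B)$.
\begin{itemize}
\item[{\rm (i)}] We have $\beta_u(\alpha(z))=\br_u(\alpha)(\beta_u(z))$ for all
$z\in Z(B)$.
\item[{\rm (ii)}] We have $\tau_Q^{\br_u(\alpha)}=\tau_Q^\alpha$ for all subgroups $Q$
of $P$ containing $u$.
\end{itemize}
\end{Proposition}

\begin{proof}
We may assume that $u\neq 1$. Set $f=f_u$ and $A=fBf$. Let $\sigma:B_u\to A$ be the
algebra homomorphism $x\mapsto xf$. Let $\pi:A\to B_u$ be the restriction of the
projection $kG\to kC_G(u)$. Then $\pi$ is a homomorphism of $B_u$-$B_u$-bimodules
which extends $\Br_u|_{A^u}$, and $\pi\sigma$ is the identity.

If $d$ is a derivation on $B$ with $d(f)=0$, then $d_u=\pi d\sigma$ is a derivation on
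$B_u$. If moreover $d=[x,-]$, then $x$ commutes with $f$ and $d_u=[\pi(xf),-]$. Thus
$d\mapsto d_u$ induces a linear map $\br_u:\HH^1(B)\to\HH^1(B_u)$.

Let $d$ represent $\alpha$, with $d(f)=0$ and cocycle $c$. Set
$\delta=\tau^\alpha_{\langle u\rangle}(u)\in Z_u$. Since $A^u\subseteq I_u$,
Proposition \ref{tau-prop} and \eqref{s-eq} show that $c(u)f-\sigma(\delta)$ is
orthogonal to $A^u$ with respect to $s$. As $s$ is non-degenerate on $A$, this element
is equal to $x-{}^ux$ for some $x\in A$. After subtracting $[x,-]$ from $d$ we have
$c(u)f=\sigma(\delta)$. Call a representative with this property {\em adapted}.

Let $d$ be adapted. Consider the following linear endomorphisms of $A$: the
conjugation $\gamma$ by $u$, the map $\theta=\gamma-1$, and the map
$\lambda=[\sigma(\delta),-]$. They commute with one another. Since $\delta$ is central
in $B_u$, we have $\pi\lambda=0$ and $\lambda\sigma=0$. Also $\pi\theta=0$ and
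$\theta\sigma=0$. By \eqref{conj-eq} we have $d\gamma=\gamma d+\lambda\gamma$ on $A$,
and hence
\begin{equation} \label{theta-eq}
d\gamma^p=\gamma^pd,\qquad d\theta^j=\theta^jd+j\theta^{j-1}\lambda\gamma\quad(j\geq 1).
\end{equation}
Set $A_0=A^{u^p}$ and $A_j=\theta^j(A_0)$. Both $d$ and $\lambda$ preserve $A_0$.
Since $\theta^{p-1}=\sum_{j=0}^{p-1}\gamma^j$, we have
$A_{p-1}=A^u\cap\ker(\Br_u)$. From \eqref{theta-eq} we obtain
\begin{equation} \label{A-eq}
d(A_j)\subseteq A_{j-1}\quad (1\leq j\leq p-1),\qquad \pi d(A_1)=0,
\end{equation}
as well as $\theta d\sigma=0$. The last equation says that $d\sigma(B_u)\subseteq A^u$.
Therefore
\begin{equation} \label{dsigma-eq}
d\sigma(x)\in\sigma d_u(x)+A_{p-1}\qquad (x\in B_u).
\end{equation}

Let $d'$ be a second adapted derivation. Since $A_{p-1}\subseteq A_1$, the formulas
\eqref{A-eq} and \eqref{dsigma-eq} give $\pi dd'\sigma=d_ud'_u$. Hence
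$[d,d']_u=[d_u,d'_u]$. By induction on $j$, the same formulas give
$$d^j\sigma(x)\in\sigma d_u^j(x)+A_{p-j}\qquad (1\leq j\leq p-1).$$
Applying $\pi d$ to the case $j=p-1$ yields $(d^p)_u=(d_u)^p$. Thus $\br_u$ is a
homomorphism of restricted Lie algebras.

For $z\in Z(B)$ we have $zf\in\sigma(\beta_u(z))+A_{p-1}$. Hence
$\beta_u(d(z))=\pi d(zf)=d_u(\beta_u(z))$, which is (i).

For (ii), let $w\in Q$ and $y\in fI_Qf$. The element $c(w)f=d\sigma(we_u)w^{-1}$ lies
in $A^u$, and its image under $\Br_u$ is $d_u(we_u)w^{-1}$. So \eqref{s-eq} gives
$$t_\alpha(w,y)=t_{\br_u(\alpha)}(w,\Br_u(y)).$$
We have $y\in I_Q$, and by (B2) the element $\Br_u(y)$ lies in the analogous ideal for
the block $B_u$. Thus $\tau_Q^\alpha(w)-\tau_Q^{\br_u(\alpha)}(w)$ is orthogonal to
$\Br_Q(fI_Qf)=B_Q$, and so is zero.
\end{proof}

\section{Proof of Theorems \ref{solvable-thm} and \ref{structure-thm}}
\label{proof-section}

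\begin{proof}[Proof of Theorem \ref{structure-thm}]
Identify $Z_P$ with $kP$. A derivation on $kP$ has the form $w\mapsto\tau(w)w$ for a
unique $\tau\in\Hom(P,kP)$, and this gives an $E$-equivariant isomorphism
$\HH^1(kP)=\Der(kP)\cong\Hom(P,kP)$. We define $\rho$ by
$$\rho(\alpha)(w)=\tau_P^\alpha(w)w\qquad (w\in P).$$
By Theorem \ref{local-thm}, the image of $\rho$ is $\HH^1(kP)^E$.

If $P$ is central in $G$, then $I_P=B$ and $\tau_P^\alpha(w)=c(w)$ for any cocycle $c$
representing $\alpha$. So in this case $\rho$ is restriction to $Z(B)$, which is a
homomorphism of restricted Lie algebras. In general, Proposition \ref{br-prop} (ii)
shows that $\rho$ is the composition of $\br_u$ with the map $\rho$ for the block
$B_u$. By induction on $|G|$, it follows that $\rho$ is a homomorphism of restricted
Lie algebras.

Let $\alpha\in\ker(\rho)$. We show that $\alpha$ is $p$-nilpotent, again by induction
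on $|G|$. Set $T=P\cap Z(G)$. For $u\in P\setminus T$, the class $\br_u(\alpha)$ is
$p$-nilpotent by induction. After replacing $\alpha$ by some $\alpha^{[p]^n}$, we may
assume that $\br_u(\alpha)=0$ for all such $u$. Then $\tau_Q^\alpha=0$ whenever
$Q\not\leq T$. For $Q\leq T$ we have $Z_Q=Z(B)$, and $\tau_Q^\alpha$ is the
restriction of $\tau_T^\alpha$.

If $\tau_T^\alpha=0$, then $\alpha=0$. So suppose that $\tau_T^\alpha\neq 0$. Then
$T<P$, because $\tau_P^\alpha=0$. The values of $\tau_T^\alpha$ lie in
$$M=M_T=\bigcap_{u\in P\setminus T}\ker(\beta_u).$$
Thus $M\neq 0$, and Proposition \ref{Watanabe-prop} gives $T=\hat T=C_P(E)$. Every
homomorphism $T\to k$ therefore extends to an $E$-stable homomorphism on $P$. We can
write $\tau_T^\alpha(w)=\sum_j\varphi_j(w)z_j$ with $\varphi_j\in\Hom(P,k)^E$ and
$z_j\in M$. By Lemma \ref{partial-lemma}, the family associated with
$\sum_jz_j\partial_{\varphi_j}$ has components
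$w\mapsto\sum_j\varphi_j(w)\beta_Q(z_j)$. These agree with $\tau_Q^\alpha$ both for
$Q\leq T$ and for $Q\not\leq T$. Hence $\alpha=\sum_jz_j\partial_{\varphi_j}$.

The ideal $M$ is proper in the local algebra $Z(B)$, so it is nilpotent. By
Proposition \ref{br-prop} (i), it is preserved by every derivation on $B$. If $d_j$
represents $\partial_{\varphi_j}$, then $\sum_jz_jd_j$ thus maps $M^nB$ into
$M^{n+1}B$ for all $n\geq 0$. So $\alpha$ has a nilpotent representative, and is
$p$-nilpotent. By Engel's Theorem, $\ker(\rho)$ is a nilpotent Lie algebra.
\end{proof}

It remains to analyse $\Der(kP)^E$. Set $C=C_P(E)$ and $F=[P,E]$, and set
$$O=k[C/\Phi(C)],\qquad V=k\otimes_{\Fp}F/\Phi(F)\cong J(kF)/J(kF)^2.$$
For $C=1$ the following Lemma is \cite[Lemma 5.9]{LW1}.

\begin{Lemma} \label{DerE-lemma}
There is a surjective Lie algebra homomorphism with nilpotent kernel
$$\Der(kP)^E\longrightarrow \mathfrak s=\Der(O)\ltimes(O\tenk\End_{kE}(V)).$$
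\end{Lemma}

\begin{proof}
Let $\mathfrak a$ be the ideal in $kP=kC\tenk kF$ generated by $J(k\Phi(C))$ and
$J(kF)^2$. Then $\mathfrak a\subseteq J(kP)^2$, and
$kP/\mathfrak a=O\tenk(k\oplus V)$ with $V^2=0$.

Let $d\in\Der(kP)^E$. It annihilates $p$-th powers, and hence $\Phi(C)$. It induces a
$kE$-homomorphism $V\to kP/J(kF)kP\cong kC$, which is zero because $V^E=0$. So $d$
preserves $J(kF)kP$, and hence $\mathfrak a$. An $E$-stable derivation on
$kP/\mathfrak a$ amounts to a derivation on the fixed point algebra $O$ together with
a $kE$-homomorphism $V\to O\tenk V$. Thus $\Der(kP/\mathfrak a)^E\cong\mathfrak s$,
and we obtain a homomorphism as stated.

The algebra $kP$ has the form $k[x_1,\dots,x_r]/(x_1^{p^{a_1}},\dots,x_r^{p^{a_r}})$
with $a_i\geq 1$, so a derivation on $kP$ can be prescribed arbitrarily on the $x_i$.
Hence every derivation on $kP/\mathfrak a$ lifts to $kP$, and averaging over $E$ gives
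surjectivity. The kernel consists of derivations with image in $J(kP)^2$. These are
nilpotent, so Engel's Theorem applies.
\end{proof}

By a theorem of Jacobson \cite{Ja}, the Lie algebra $\Der(O)$ is simple if
$|C/\Phi(C)|\geq 3$. Otherwise it has dimension $0$ or $2$, and is solvable.

\begin{proof}[Proof of Theorem \ref{solvable-thm}]
By Theorem \ref{structure-thm} and Lemma \ref{DerE-lemma}, $\HH^1(B)$ is solvable if
and only if both $\Der(O)$ and $\End_{kE}(V)$ are solvable. The first is solvable if
and only if $C=1$, or $p=2$ and $C$ is cyclic.

A simple $\Fp E$-module becomes multiplicity free on extending scalars to $k$, and
non-isomorphic ones acquire no common constituent. Hence $\End_{kE}(V)$ is a product of
Lie algebras $\gl_n(k)$, where the integers $n$ which occur are the multiplicities of
the non-trivial simple summands of $P/\Phi(P)$. Now $\gl_n(k)$ is solvable if and only
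if $n=1$ or $n=p=2$. Since the multiplicity of the trivial module in $P/\Phi(P)$ is
the rank of $C$, the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple-cor}]
As $P$ is abelian, $B$ is nilpotent if and only if $E=1$. Suppose that $\HH^1(B)$ is
simple. Then $\HH^1(B)\cong\Der(kP)^E\cong\mathfrak s$. Since $O\otimes\mathrm{id}_V$
is an abelian ideal in $\mathfrak s$, we have $V=0$, and so $E=1$. If $P$ has rank
$r$, then comparing dimensions gives $r|P|=rp^r$. Thus $P$ is elementary abelian, and
$|P|\geq 3$ by simplicity.

Conversely, if $E=1$, then $\hat Q=P$ for all $Q\leq P$. By Proposition
\ref{Watanabe-prop} and Theorem \ref{local-thm}, $\rho$ is an isomorphism. Jacobson's
theorem completes the proof.
\end{proof}

\section{Proof of Theorem \ref{weight-thm}} \label{weight-section}

The Brauer correspondent of $B$ in $N_G(P)$ is Morita equivalent to $kNe_P$, so we may
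take $B'=kNe_P$. This block has maximal Brauer pair $(P,e_P)$ and inertial quotient
$E$. We write $B'_Q$, $Z'_Q$, $M'_Q$ for its local data; note that $B'_Q=(B_Q)'$. Let
$\bk(B)$ and $\ell(B)$ be the numbers of ordinary irreducible characters and of simple
modules of $B$.

For abelian defect groups the weight conjecture states that $\ell(B)=\ell(B')$; see
\cite{Al}. Brauer's formula gives $\bk(B)=\sum_u\ell(B_u)$, where $u$ runs over
representatives of the $E$-orbits on $P$, and similarly for $B'$. The terms with
$u\in Z(G)$ are equal to $\ell(B)$, and the others belong to smaller groups. By
induction one obtains the well-known fact that statement (i) of Theorem
\ref{weight-thm} is equivalent to the following:
\begin{equation} \label{k-eq}
\bk(B)=\bk(B')\ \text{ for all $p$-blocks $B$ with abelian defect groups.}
\end{equation}

\begin{Lemma} \label{Z-lemma}
If \eqref{k-eq} holds, then $Z_Q\cong Z'_Q$ as $kN_E(Q)$-modules for all $Q\leq P$.
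\end{Lemma}

\begin{proof}
Set $H=C_G(Q)$ and $D=N_E(Q)/C_E(Q)$. Let $Y$ be a cyclic subgroup of $D$, and let $L$
be its inverse image in $N_G(Q,e_Q)$. The block idempotents of $kL$ lie in
$kC_L(Q)=kH$, so $e_Q$ is a block of $kL$. Since $|L:H|$ is prime to $p$, it has
maximal Brauer pair $(P,e_P)$. Thus $\bk(kLe_Q)=\bk(k(L\cap N)e_P)$. As $L/H\cong Y$
is cyclic, Clifford theory gives
$$|Y|\,\bk(kLe_Q)=\sum_{\chi\in\Irr(B_Q)}|Y_\chi|^2
=\sum_{x,y\in Y}|\Irr(B_Q)^{\langle x,y\rangle}|,$$
where $Y_\chi$ is the stabiliser of $\chi$. The same formula holds for $k(L\cap N)e_P$
and $B'_Q$. By induction on $|Y|$ we get $|\Irr(B_Q)^Y|=|\Irr(B'_Q)^Y|$.

So $D$ has the same permutation character on $\Irr(B_Q)$ and on $\Irr(B'_Q)$. The
centre $Z_Q$ is the reduction of the centre of the corresponding block over a
sufficiently large $p$-adic ring. Hence these permutation characters are the Brauer
characters of $Z_Q$ and $Z'_Q$. Since $D$ is a $p'$-group, the Lemma follows.
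\end{proof}

The next Lemma is an equivariant form of the theory of lower defect groups
(cf.\ \cite{BO}).

\begin{Lemma} \label{M-lemma}
For $Q\leq P$ we have $Z_Q\cong\bigl(\bigoplus_{Q\leq R\leq P}M_R\bigr)^{C_E(Q)}$ as
$kN_E(Q)$-modules.
\end{Lemma}

\begin{proof}
Let $W_m$ consist of all $z\in Z_Q$ with $\beta_{Q,R}(z)=0$ whenever $R\geq Q$ and
$|R|>p^m$. The maps $\beta_{Q,R}$ give a $kN_E(Q)$-homomorphism
$$W_m\longrightarrow\Bigl(\bigoplus_{R\geq Q,\ |R|=p^m}M_R\Bigr)^{C_E(Q)}$$
with kernel $W_{m-1}$. It is surjective, as one sees by applying Lemma \ref{X-lemma}
(ii) and (iii) to the block $B_Q$ and to relative traces from $R$ to $C_G(Q)$. All
modules involved are semisimple, whence the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight-thm}]
Assume \eqref{k-eq}. In Lemma \ref{M-lemma} the summand for $R=Q$ is $M_Q$. The
remaining part is determined, as a $kN_E(Q)$-module, by the $kN_E(R)$-modules $M_R$
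with $R>Q$. Lemma \ref{Z-lemma} and induction on $|P:Q|$ therefore give
$M_Q\cong M'_Q$ as $kN_E(Q)$-modules. Statement (ii) follows from the dimension
formula in Theorem \ref{local-thm}.

Conversely, assume (ii). The block $B\tenk kC_p$ of $G\times C_p$ has an abelian
defect group, and $(B\tenk kC_p)'=B'\tenk kC_p$. By the K\"unneth formula,
$$\dim_k\HH^1(B\tenk kC_p)=p\,\dim_k\HH^1(B)+p\,\bk(B),$$
and similarly for $B'$. Applying (ii) to $B$ and to $B\tenk kC_p$ yields \eqref{k-eq}.
\end{proof}

\section{Examples} \label{example-section}

\begin{Example}
Suppose that $E$ acts freely on $P\setminus\{1\}$. Then $\hat Q=P$ for every
non-trivial $Q\leq P$, so $\rho$ is an isomorphism by Proposition \ref{Watanabe-prop}
and Theorem \ref{local-thm}. This recovers the isomorphism underlying
\cite[Theorem 1.1]{LW1} without the use of a stable equivalence. For instance, let
$p=2$ and $P=(C_2\times C_2)^r$, with $E$ of order $3$ acting freely. Then $\HH^1(B)$
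is solvable precisely for $r\leq 2$. So multiplicity freeness is not necessary when
$p=2$.
\end{Example}

\begin{Example}
Suppose that $p$ is odd and that $E$ is generated by elements acting on $P/\Phi(P)$ as
pseudo-reflections. Each of these acts non-trivially on only one simple summand, so
the non-trivial summands have multiplicity one. Thus $\HH^1(B)$ is solvable if and
only if $C_P(E)=1$.

A block of a symmetric group of weight $w<p$ has $P=C_p^w$ and $E=C_{p-1}\wr S_w$, so
its first Hochschild cohomology is solvable. Together with the case $|P|\leq 2$ for
$p=2$, this gives \cite[Theorem 1.7]{LW2} without derived equivalences. If
$2\leq n<p$ and $p$ divides $q-1$, then the principal blocks of $\mathrm{SL}_n(q)$ and
$\mathrm{GL}_n(q)$ both have $E=S_n$. The Lie algebra $\HH^1(B)$ is solvable in the
first case and not solvable in the second.
\end{Example}

\begin{Example} \label{nonabelian-example}
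We give a block $B$ with a non-abelian defect group such that $\HH^1(B)$ is solvable,
while $\HH^1(B')\cong\HH^1(kP)^E$ is not. In particular, Theorem \ref{structure-thm}
does not extend to arbitrary defect groups.

Let $p=3$ and $V=C_3^3$. Let $K$ be the group of diagonal matrices of determinant $1$
in $\mathrm{GL}_3(3)$, and let $x$ permute the coordinates cyclically. Set
$$L=K\langle x\rangle\cong A_4,\qquad G=V\rtimes L,\qquad H=VK,\qquad
P=V\langle x\rangle\cong C_3\wr C_3.$$
Then $C_G(V)=V$ and $N_G(P)=P$. So $B=kG$ is a block with defect group $P$, with
$E=1$ and $B'=kP$.

Write $P/[P,P]=\bar V\times\langle\bar x\rangle$, where $\bar V$ has order $3$.
Passing to the largest commutative quotient of $kP$ gives a Lie algebra homomorphism
$\HH^1(kP)\to\Der(k[P/[P,P]])$. Let $\psi:V\to k$ be the first coordinate. Its
transfer $\psi'$ to $P$ is non-zero on $V$ and vanishes at $x$. For $v\in V$, the
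transfer to $P$ of the cocycle $w\mapsto\psi(w)v$ is sent to the derivation
$\bar g\mapsto\psi'(g)\bar v\bar g$. These derivations span a copy of the simple Lie
algebra $\Der(k\bar V)$. Hence $\HH^1(kP)$ is not solvable.

Now write $\HH^1(kG)=\mathfrak g_0\oplus\mathfrak g_1$, where
$\mathfrak g_0=\H^1(G;kH)$ and $\mathfrak g_1=\H^1(G;k[G\setminus H])$. Set
$J=J(kV)kG$. The subalgebra $\mathfrak g_0$ is represented by the derivations which
preserve each $kHx^j$, and restriction gives a homomorphism
$\mathfrak g_0\to\HH^1(kH)$. The target is solvable by Theorem \ref{solvable-thm}. The
kernel is represented by derivations which vanish on $kH$ and send $x$ into $Z(kH)x$.
Any two of these commute, so $\mathfrak g_0$ is solvable. By
\cite[Theorem 1.3 (i)]{LW1}, all derivations on $kH$ preserve $J(kH)=J(kV)kH$. So the
derivations representing $\mathfrak g_0$ preserve $J$.

The space $\mathfrak g_1$ is spanned by transfers from $C_G(y)$ to $G$ of cocycles
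$g\mapsto\chi(g)y$, where $y\in G\setminus H$ and $\chi\in\Hom(C_G(y),k)$. Every
homomorphism $C_V(y)\to k$ extends to $V$. By Mackey's formula, the restriction of
such a class to $V$ is therefore represented by a sum of cocycles
$w\mapsto\chi'(w)\Tr_{C_V(y')}^V(y')$, with $y'$ conjugate to $y$ and
$\chi'\in\Hom(V,k)$. Since $[V,y']$ has order $9$, we have
$\Tr_{C_V(y')}^V(y')=\sum_{v\in[V,y']}vy'\in J^2$. Thus each class in $\mathfrak g_1$
is represented by a derivation $d$ whose cocycle $c$ takes values in
$k[G\setminus H]$ and satisfies $c(V)\subseteq J^2$.

By \eqref{conj-eq} we then have $[c(g),v]\in J^2$ for all $g\in G$ and $v\in V$. For
$l\in L$ we have $[l,v]=({}^lv-v)l$, and $L$ acts faithfully on $J(kV)/J(kV)^2$. It
follows that $c(g)\in k\cdot 1+J$. Since $c(g)\in k[G\setminus H]$, in fact
$c(g)\in J$. Hence $d(kG)\subseteq J$ and $d(J)\subseteq J^2$.

We have shown that all derivations on $kG$ preserve $J$. Those with $d(kG)\subseteq J$
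and $d(J)\subseteq J^2$ therefore form a nilpotent ideal, and its image in
$\HH^1(kG)$ contains $\mathfrak g_1$. As $\mathfrak g_0$ is solvable, so is
$\HH^1(kG)$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{Al} J. L. Alperin, {\em Weights for finite groups}, Proc. Sympos. Pure Math.
{\bf 47}, Part 1 (1987), 369--379.

\bibitem{AB} J. L. Alperin and M. Brou\'e, {\em Local methods in block theory}, Ann. of
Math. {\bf 110} (1979), 143--157.

\bibitem{An} M. Antrobus, {\em On non-vanishing of the first Hochschild cohomology of
blocks}, arXiv:2611.18285 (2026).

\bibitem{ABR} M. Antrobus, B. Briggs and L. Rubio y Degrassi, {\em Outer derivations on
blocks of group algebras}, arXiv:2601.09602 (2026).

\bibitem{ARW} M. Antrobus, L. Rubio y Degrassi and C. Wen, {\em On $\HH^1$ of blocks of
finite simple group algebras}, arXiv:2611.12844 (2026).

\bibitem{Broue} M. Brou\'e, {\em Isom\'etries parfaites, types de blocs, cat\'egories
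d\'eriv\'ees}, Ast\'erisque {\bf 181--182} (1990), 61--92.

\bibitem{BO} M. Brou\'e and J. B. Olsson, {\em Subpair multiplicities in finite groups},
J. Reine Angew. Math. {\bf 371} (1986), 125--143.

\bibitem{Brown} K. S. Brown, {\em Cohomology of groups}, Graduate Texts in Mathematics
{\bf 87}, Springer, 1982.

\bibitem{FP} Y. Fan and L. Puig, {\em On blocks with nilpotent coefficient extensions},
Algebr. Represent. Theory {\bf 1} (1998), 27--73.

\bibitem{Ja} N. Jacobson, {\em Classes of restricted Lie algebras of characteristic
$p$, II}, Duke Math. J. {\bf 10} (1943), 107--121.

\bibitem{KK} S. Koshitani and B. K\"ulshammer, {\em A splitting theorem for blocks},
Osaka J. Math. {\bf 33} (1996), 343--346.

\bibitem{LiTransfer} M. Linckelmann, {\em Transfer in Hochschild cohomology of blocks
of finite groups}, Algebr. Represent. Theory {\bf 2} (1999), 107--135.

\bibitem{LiBook} M. Linckelmann, {\em The block theory of finite group algebras},
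Volumes I and II, Cambridge University Press, 2018.

\bibitem{LR} M. Linckelmann and L. Rubio y Degrassi, {\em Block algebras with $\HH^1$ a
simple Lie algebra}, Q. J. Math. {\bf 69} (2018), 1123--1128.

\bibitem{LW1} M. Linckelmann and J. Wang, {\em On the solvability of the Lie algebra
$\HH^1(B)$ for blocks of finite groups}, arXiv:2503.16697 (2025).

\bibitem{LW2} M. Linckelmann and J. Wang, {\em The Lie algebra structure of $\HH^1(B)$
for blocks with a normal defect group}, arXiv:2610.32673 (2026).

\bibitem{OAI} OpenAI, {\em The blockwise Alperin weight conjecture}, preprint
(September 2026), \texttt{github.com/openai/math}.

\bibitem{Wa} A. Watanabe, {\em Note on a $p$-block of a finite group with abelian
defect group}, Osaka J. Math. {\bf 26} (1989), 829--836.

\end{thebibliography}

\end{document}
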